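\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\z{\mathfrak{z}}
\def\fsl{\mathfrak{sl}}\def\osp{\mathfrak{osp}}
\def\ot{\otimes}\def\la{\lambda}\def\Si{\Sigma}\def\e{\epsilon}
\def\bt{\boldsymbol{t}}\def\m{\mathsf{m}}
\def\CC{\mathcal{C}}\def\PP{\mathcal{P}}\def\HH{\mathcal{H}}
\def\tp{\operatorname{top}}\def\sdim{\operatorname{sdim}}
\def\id{\mathrm{id}}\def\lk{\operatorname{lk}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\lev{\overleftarrow{\mathrm{ev}}}\def\rev{\overrightarrow{\mathrm{ev}}}

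\title[Top faces, Murasugi sums and the Thurston norm]{Top faces of ADO and Links--Gould invariants, Murasugi sums and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the top coefficients of the ADO invariants of every simple Lie algebra, and of the Links--Gould invariants of $\fsl(m|n)$, $m\neq n$, and $\osp(2|2n)$, are multiplicative under Murasugi sums of arbitrary Seifert surfaces, connected or not. In fact the top coefficient is one value of a Laurent polynomial attached to the surface. This polynomial determines the top face of the multivariable link invariant, and it is itself multiplicative. As an application, all these multivariable invariants bound the Thurston norm from below, and every fibred face gives a monic vertex of their Newton polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Two Seifert surfaces that lie on opposite sides of a sphere and meet it in a common polygon form a new Seifert surface, their Murasugi sum. Gabai showed that this operation preserves the property of having maximal Euler characteristic \cite{Ga}. Invariants that bound the genus tend to reflect this: the top coefficient of the Alexander polynomial is multiplicative, and so is the top group of knot Floer homology \cite{CHS}.

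L\'opez Neumann and van der Veen proved multiplicativity for the top coefficients of the Akutsu--Deguchi--Ohtsuki invariants \cite{ADO} and their higher rank versions \cite{LV}. Their theorem has three restrictions: the surfaces are connected, the Lie algebra is of type ADE, and all link components have the same color. We remove all three, by a different argument that also applies to quantum supergroups.

\subsection{Main result}
A \emph{Seifert surface} is a compact oriented surface in $S^3$ without closed components. It may be disconnected. We treat two settings at once.
\begin{itemize}
\item[(R)] $\g$ is any simple complex Lie algebra and $q=e^{2\pi i/r}$. The order $r'$ of $q^2$ exceeds the lacing number ($1$, $2$ or $3$) of $\g$; in type ADE this means $r\geq3$. Short roots have $(\beta,\beta)=2$, the order of $q^{(\beta,\beta)}$ is $r_\beta$, and $\delta=\sum_{\beta>0}(r_\beta-1)\beta$.
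\item[(S)] $\g$ is $\fsl(m|n)$ with $m\neq n$ or $\osp(2|2n)$, the number $q=e^{\hbar}$ is transcendental, and $\delta$ is the sum of the positive odd roots.
\end{itemize}
In both settings there is a family of modules $V_\la$ whose highest weight $\la$ ranges over a vector space $\z$ (Section \ref{s:qg}). Write $\bt^\beta=q^{2(\la,\beta)}$ and $t_i=\bt^{\alpha_i}$, where $\alpha_i$ is any simple root in (R) and the odd simple root in (S). Coloring an oriented link $L$ by $V_\la$ gives a Laurent polynomial $\PP_L$ in the $t_i^{1/2}$. It is the $\g$-ADO invariant in (R) and the Links--Gould invariant of $\g$ in (S). For a Seifert surface $\Si$ put
\[
\tp(\Si)=\text{coefficient of }\bt^{(1-\chi(\Si))\delta/2}\text{ in }\PP_{\partial\Si}.
\]
No higher power of any $t_i$ occurs (Proposition \ref{p:formula}).

\begin{Theorem}\label{T1}
In both settings, if $\Si$ is a Murasugi sum of arbitrary Seifert surfaces $\Si_1$ and $\Si_2$, then
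\[\tp(\Si)=\tp(\Si_1)\cdot\tp(\Si_2).\]
\end{Theorem}

For surfaces of maximal Euler characteristic, Gabai's theorem turns this into a statement about links. The case of connected surfaces in type ADE is \cite[Theorems 1 and 2]{LV}. The disconnected case was left open there and in \cite{ALV}. It is not a vanishing statement: Subsection \ref{s:ex} gives a disconnected surface with $\tp(\Si)\neq0$.

\subsection{Several colors}
Coloring the components $L_1,\dots,L_s$ of $L$ independently gives a multivariable invariant $N_L(\la_1,\dots,\la_s)$ (Section \ref{s:links}). Its top part is a whole face of a Newton polytope. A coloring of the boundary of a Murasugi sum does not in general induce colorings of the boundaries of the summands. To factor this face we therefore color by homology classes of the surface.

A \emph{monomial} on $H_1(\Si;\z)$ is a function $a\mapsto\prod_iq^{(\alpha_i,h_i(a))}$ with $h_i\in H^1(\Si;\Z)$. Monomials span a Laurent polynomial ring $\Lambda_\Si$. We write $\doteq$ for equality up to a monomial with coefficient $1$, and $\la\to\infty$ to mean that all $|t_i|\to\infty$.

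\begin{Theorem}\label{T2}
A Seifert surface $\Si$ with a distinguished connected component has an isotopy invariant $\tau_\Si\in\Lambda_\Si$, defined up to $\doteq$, with the following properties.
\begin{enumerate}
\item $\tau_\Si(0)=\tp(\Si)$.
\item If $L=\partial\Si$ then, as functions of $\mu_1,\dots,\mu_s\in\z$,
\[
\lim_{\la\to\infty}\bt^{\chi(\Si)\delta/2}N_L(\la+\mu_1,\dots,\la+\mu_s)\doteq\tau_\Si\Big(\sum_j\mu_j[L_j]\Big).
\]
\item Let $\Si$ be a Murasugi sum of $\Si_1$ and $\Si_2$, and distinguish the components containing the polygon. Then for all $a_i\in H_1(\Si_i;\z)$,
\[\tau_\Si(a_1+a_2)\doteq\tau_{\Si_1}(a_1)\cdot\tau_{\Si_2}(a_2).\]
\end{enumerate}
\end{Theorem}

Since $H_1(\Si)=H_1(\Si_1)\oplus H_1(\Si_2)$, part (3) factors the whole of $\tau_\Si$. Theorem \ref{T1} is the case $a_1=a_2=0$. We do not decide whether $\tau_\Si$ depends on the distinguished component.

\subsection{Fibred links and the Thurston norm}
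If $\Si$ is a fibre surface, some surface is obtained both from a disk and from $\Si$ by plumbing Hopf bands \cite{GG}. Let $n_-$ and $m_-$ be the respective numbers of negative bands used. Theorem \ref{T1} and Subsection \ref{s:hopf} then extend \cite[Corollary 1]{LV} as follows.

\begin{Corollary}\label{C1}
A fibre surface has $\tp(\Si)=(\varepsilon q^{-(\delta,\delta)})^{n_--m_-}$, where $\varepsilon=(-1)^{mn}$ for $\fsl(m|n)$ and $\varepsilon=1$ otherwise.
\end{Corollary}

Seifert surfaces represent a single class in $H^1(S^3\setminus L)$. Our last theorem deals with all classes. For $s\geq2$, the invariant $N_L$ is a linear combination of monomials $\prod_jq^{(\la_j,\beta_j)}$. Let $\phi\in H^1(S^3\setminus L;\R)$ take the value $\phi_j$ on the meridian of $L_j$. Let $\xi\in\z$ be \emph{positive}, meaning that $(\xi,\alpha_i)>0$ for every variable $t_i$. Define $\deg_{\xi,\phi}N_L$ as the maximum of $\sum_j\phi_j(\xi,\beta_j)$ over the monomials that occur in $N_L$.

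\begin{Theorem}\label{T3}
In both settings, for every link with at least two components, every $\phi$ and every positive $\xi$,
\[\deg_{\xi,\phi}N_L\leq(\xi,\delta)\,\|\phi\|_T,\]
where $\|\cdot\|_T$ is the Thurston norm \cite{Th}. If $\|\phi\|_T=\sum_je_j\phi_j$ on the cone over a fibred face, then the coefficient of $\prod_jq^{e_j(\la_j,\delta)}$ in $N_L$ is a power of $q$ up to sign. In particular, equality holds on that cone.
\end{Theorem}

For $\fsl_2$ and $r=4$, $N_L$ is a normalization of the multivariable Alexander polynomial, and the inequality is McMullen's \cite{Mc}.

\subsection{Relation to previous works}
Besides \cite{LV}, the closest result is that of Anghel, L\'opez Neumann and van der Veen \cite{ALV}. They prove Theorem \ref{T1} for $\fsl(2|1)$, including disconnected surfaces, and note that it fails for larger Kac modules. Sums along Seifert circles for $\fsl(2|1)$ are also treated in \cite{CHKT}. Genus bounds with a single color are proved in \cite{LVg} for (R) and in \cite{GL} for (S), the latter also for disconnected surfaces. Quantum invariants indexed by fibred faces are studied in \cite{PS}.

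We take from \cite{LVg,GL} the idea of coloring bands by $V_\la\ot V_\la^*$, together with the single-color case of Lemma \ref{l:limit}. Evaluating a surface by means of a Frobenius algebra is a standard construction \cite{FRS}. The model for $\tau_\Si$ is the sutured torsion of \cite{FJR}. Lemma \ref{l:key} was suggested by the asymptotics of fusion operators \cite{EV}. Passing from genus to Thurston norm by cabling follows \cite{EN,OS}, and obtaining a projector as a limit of full twists follows \cite{Ro}.

\subsection{Sketch of proof}
As $\la\to\infty$, the algebra $V_\la\ot V_\la^*$ converges to an algebra $A$ in the same ribbon category. The number $\tp(\Si)$ is the evaluation of $\Si$ with $A$ on the bands and the product of $A$ on the disks. Although $A$ is a matrix algebra, its braided opposite has a character, namely the matrix entry at the highest weight vector. After inserting a half twist, the polygon of a Murasugi sum can thus be replaced by one copy of this character on each adjacent band. The remaining crossings between the two summands then act trivially, for weight reasons. Unlike the proof in \cite{LV}, this uses no integrals and no universal invariants, and it does not require the bands to be attached to a single disk.

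\subsection{Plan of the paper}
Sections \ref{s:mur}--\ref{s:links} set up Murasugi sums, quantum groups and link invariants. Section \ref{s:alg} contains the algebraic core. Section \ref{s:proofs} proves the theorems and ends with two examples.

\section{Murasugi sum}\label{s:mur}

Let a $2$-sphere divide $S^3$ into two balls containing Seifert surfaces $\Si_1$ and $\Si_2$. Suppose both surfaces meet the sphere in the same oriented $2n$-gon $P$, whose sides lie alternately in $\partial\Si_1$ and $\partial\Si_2$. Then $\Si=\Si_1\cup_P\Si_2$ is a \emph{Murasugi sum}.

Let $\Si$ be any Seifert surface with a base point on $\partial\Si$. Removing a small ball around this point, we view $\Si$ in $\R^2\times[0,1]$, meeting the top plane in an interval. A \emph{presentation} of $\Si$ is a ribbon graph \cite{Tu}, made of coupons and directed bands, whose underlying surface is $\Si$ and whose only free end points upwards. Diagrams are read upwards and have the blackboard framing. The left edge of a band is oriented along the band.

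A \emph{$(k,l)$-shuffle} is a permutation of $k+l$ letters that preserves the order of the first $k$ and of the last $l$. Its positive and negative braids are obtained from a reduced word by making all crossings positive, respectively negative. In the positive braid, the first $k$ strands pass over the others.

\begin{lemma}\label{l:position}
Base $\Si=\Si_1\cup_P\Si_2$ and both summands at a vertex of $P$. Let $D_k$ be a coupon with $k$ inputs and one output. After possibly exchanging the summands, there are ribbon graphs $G_1,G_2$, each with no inputs and $n$ outputs, such that $D_n\circ G_i$ presents $\Si_i$ and
\[D_{2n}\circ B\circ(G_1\ot G_2)\]
presents $\Si$, where $B$ is the positive braid of an $(n,n)$-shuffle.
\end{lemma}

\begin{proof}
Take the sphere as the plane of the page. Widen the vertices of $P$ to short arcs, and draw $P$ as a rectangle at the top with its $2n$ sides along the bottom edge. One summand, say $\Si_1$, is attached to $n$ of these sides and lies in front of the page. The other lies behind it. Decompose the closure of $\Si_i\setminus P$ into coupons and bands to get $G_i$. The two graphs move independently in their half-spaces, so we may slide $G_1$ to the lower left and $G_2$ to the lower right. The bands joining them to $P$ form $B$.
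\end{proof}

\section{Unrolled quantum groups}\label{s:qg}

We refer to \cite{GP2,Ru} for (R) and to \cite{Ya,GP1,GL} for (S), where we use the distinguished simple roots and the usual sign rule.

\subsection{Weight modules}
Let $\h$ be the Cartan subalgebra and $(\alpha_i)_{i\in I}$ the simple roots. Let $Q_+$ be the monoid they generate. The unrolled quantum (super)group $U$ is generated by $\h$, by $K_i^{\pm1}$, and by elements $E_i,F_i$ of weights $\alpha_i,-\alpha_i$. The bracket $[E_i,F_j]$ is zero for $i\neq j$ and is a multiple of $K_i-K_i^{-1}$ for $i=j$, and
\[\Delta E_i=E_i\ot K_i+1\ot E_i,\qquad \Delta F_i=K_i^{-1}\ot F_i+F_i\ot1.\]
In (R) we take the restricted quotient, where $E_\beta^{r_\beta}=F_\beta^{r_\beta}=0$ for all positive roots $\beta$. The $E_i$ generate a subalgebra $U^+$ and the $F_i$ generate $U^-$. Let $\CC$ be the category of finite-dimensional $\h$-diagonalizable modules in which $K_i$ acts on weight $\omega$ by $q^{(\alpha_i,\omega)}$.

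\subsection{The modules $V_\la$}
Let $I_0\subset I$ be empty in (R) and index the even simple roots in (S). Put
\[\z=\{\la\in\h^*:(\la,\alpha_j)=0\text{ for all }j\in I_0\}.\]
The variables $t_i$ are indexed by $I\setminus I_0$. Let $\sigma=\delta$ in (R). In (S), let $\sigma$ be $\delta$ minus the sum of the positive even roots. In both cases $\delta\in\z$, and $(\sigma,\la)=(\delta,\la)$ for $\la\in\z$.

For $\la\in\z$, let $V_\la$ be the module freely generated by an even vector $v_0$ of weight $\la$ that is killed by all $E_i$ and by the $F_j$ with $j\in I_0$. This is a restricted Verma module in (R) and a Kac module in (S). As a $U^-$-module it is the finite-dimensional space
\[M=U^-\Big/\sum_{j\in I_0}U^-F_j=\bigoplus_{\beta\in Q_+}M_\beta,\]
which does not depend on $\la$. Here $M_\beta$ has weight $\la-\beta$. The highest piece is $M_0=\C v_0$, and the lowest piece $M_\delta$ is also one-dimensional. Since $F_jv_0=0$ for $j\in I_0$,
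\begin{equation}\label{e:gap}
\text{if $\beta\neq0$ and $M_\beta\neq0$, then $\beta$ involves some $\alpha_i$ with $i\notin I_0$.}
\end{equation}
The module $V_\la$ is simple for generic $\la$, and in particular when all $|t_i|$ are large. Comparing highest weights, $V_\la^*\cong V_{\delta-\la}$ up to parity for generic $\la$. We denote by $v_0'\in M^*$ the weight vector dual to $v_0$.

\subsection{Ribbon structure}
The category $\CC$ is ribbon. The braiding $c_{V,W}$ is $\HH\Theta$ followed by the flip. Here $\HH$ multiplies a tensor of weights $\omega,\omega'$ by $q^{(\omega,\omega')}$, and
\begin{equation}\label{e:theta}
\Theta=1+\sum_{\beta\in Q_+\setminus0}\Theta_\beta,\qquad\Theta_\beta\in U^+_\beta\ot U^-_{-\beta}.
\end{equation}
The inverse $\Theta^{-1}$ has the same form. The left duality is that of (super) vector spaces. The right evaluation and coevaluation contain $g$ and $g^{-1}$ respectively, where the pivot $g$ acts on weight $\omega$ by $q^{-(\sigma,\omega)}$. Thus
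\begin{equation}\label{e:pivot}
g|_{V_\la}=q^{-(\delta,\la)}g_0,\qquad g_0|_{M_\beta}=q^{(\sigma,\beta)}.
\end{equation}
On a highest weight module of highest weight $\omega$, the twist is the scalar
\begin{equation}\label{e:twist}
\theta_\omega=q^{(\omega,\omega-\sigma)}.
\end{equation}

\begin{remark}\label{r:pivot}
In \cite{Ru} the pivot is written as $K_{2\rho}^{1-r'}$. This equals $g$ when all $r_\beta=r'$. In the remaining cases of (R) our choice is justified as follows. The $i$-th simple reflection permutes the positive roots other than $\alpha_i$, so $(\sigma,\alpha_i)=(r_{\alpha_i}-1)(\alpha_i,\alpha_i)$. Hence $g$ implements the square of the antipode. By \eqref{e:twist}, $V_\la$ and $V_\la^*$ have the same twist for generic $\la$. As $\CC$ is generically semisimple \cite{Ru}, it is ribbon by \cite[Theorem 9]{GP2}. Unimodularity of $\CC$, proved in \cite{Ru}, does not involve the pivot, and it gives a two-sided modified trace on projective modules \cite{GKP}.
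\end{remark}

\section{Link invariants}\label{s:links}

\subsection{Definition}
Let $F$ be the Reshetikhin--Turaev functor of $\CC$. Let $L$ be a framed oriented link with linking matrix $(\ell_{jk})$, and color $L_j$ by $V_{\la_j}$. Cutting $L_j$ open gives an endomorphism of $V_{\la_j}$. It is a scalar $\langle L\rangle_j$, because $v_0$ generates the module and spans its weight space.

There is a function $d$, nonzero at generic weights, such that $d(\la_j)\langle L\rangle_j$ is independent of $j$ for generic colors. In (R) it is the modified dimension. In (S) this is \cite[Theorem 1]{GP1}; that theorem is stated $\hbar$-adically, but it amounts to identities of Laurent polynomials over $\Q(q)$, which we may specialize.

To identify $d$, recall that a positive meridian colored by $W$ acts on $V_\la$ by
\begin{equation}\label{e:meridian}
\sum_\omega\sdim W(\omega)\,q^{(2\la-\sigma,\omega)},
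\end{equation}
where $W(\omega)$ is the weight space. This follows by applying it to $v_0$ and using \eqref{e:theta}. Set
\[
b(\la,\mu)=(\la,\mu)-\tfrac12(\delta,\la+\mu),\qquad
\kappa(\la)=\bt^{\delta/2}\sum_\beta\sdim M_\beta\;q^{(\sigma,\beta)}\,\bt^{-\beta}.
\]
By \eqref{e:gap}, $\bt^{-\delta/2}\kappa(\la)$ is a polynomial in the $t_i^{-1}$ with constant term $1$. For the zero-framed positive Hopf link, \eqref{e:meridian} gives
\begin{equation}\label{e:hopf}
\langle H_+\rangle_j=q^{2b(\la_1,\la_2)}\kappa(\la_j).
\end{equation}
So we may take $d=1/\kappa$, and
\begin{equation}\label{e:N}
N_L(\la_1,\dots,\la_s)=q^{-\sum_{k,l}\ell_{kl}b(\la_k,\la_l)}\,\frac{\langle L\rangle_j}{\kappa(\la_j)}
\end{equation}
depends neither on $j$ nor, by \eqref{e:twist}, on the framing. The single-color invariant is
\[\PP_L=\kappa(\la)N_L(\la,\dots,\la)=\theta_\la^{-w}\langle L\rangle_j,\qquad w=\sum_{k,l}\ell_{kl}.\]

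Each crossing is $q^{\pm(\la_k,\la_l)}$ times a matrix of Laurent polynomials in the $q^{(\la_j,\alpha_i)}$. Hence each $\kappa(\la_j)N_L$ is a Laurent polynomial in these variables. If $s\geq2$ then so is $N_L$, since $\kappa(\la_1)$ and $\kappa(\la_2)$ are coprime.

If $s\geq2$, reversing $L_j$ changes $N_L$ by the substitution $\la_j\mapsto\delta-\la_j$ and a factor in $\pm q^{\Z}$. To see this, cut another component and use $V_\la^*\cong V_{\delta-\la}$ (up to parity) together with $b(\delta-\la,\mu)=-b(\la,\mu)-\frac12(\delta,\delta)$.

\subsection{Hopf links}\label{s:hopf}
Taking $W=V_\la$ and $W=V_\la^*$ in \eqref{e:meridian} gives
\[\PP_{H_+}=\kappa(\la),\qquad\PP_{H_-}=\bt^{-\delta/2}\sum_\beta\sdim M_\beta\;q^{-(\sigma,\beta)}\,\bt^\beta.\]
So the positive Hopf band has top coefficient $1$. The negative one has top coefficient $\sdim M_\delta\cdot q^{-(\delta,\delta)}=\varepsilon q^{-(\delta,\delta)}$.

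\section{Algebraic lemmas}\label{s:alg}

\subsection{The limit modules}
All the modules $X_{\mu,\nu}=V_\mu\ot V_\nu^*=\Hom_\C(V_\nu,V_\mu)$ have the same underlying space $\End(M)$.

\begin{lemma}\label{l:limit}
Fix $\mu,\nu\in\z$ and put $\gamma=\mu-\nu$. The generators of $U$ act on $X_{\la+\mu,\la+\nu}$ by matrices that are polynomial in the $t_i^{-1}$. Their constant terms depend only on $\gamma$ and define a module $A_\gamma\in\CC$. On $A_\gamma$, the matrices of $E_i,F_i,K_i^{\pm1}$ are Laurent polynomials in $u_i=q^{(\gamma,\alpha_i)}$.
\end{lemma}

\begin{proof}
Choose a basis of $M$ consisting of words in the $F_i$ applied to $v_0$, and commute $E_i$ through these words. This shows that on $V_\omega$
\[F_i=f_i,\qquad K_i=q^{(\omega,\alpha_i)}k_i,\qquad E_i=q^{(\omega,\alpha_i)}e_i'+q^{-(\omega,\alpha_i)}e_i'',\]
with $f_i,k_i,e_i',e_i''$ independent of $\omega\in\z$. Put $s_i=q^{-2(\la+\nu,\alpha_i)}$. It equals $1$ for $i\in I_0$, and it is a constant multiple of $t_i^{-1}$ otherwise. For homogeneous $x\in X_{\la+\mu,\la+\nu}$, the coproduct gives
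\begin{align*}
E_i\cdot x&=(E_ix\mp xE_i)K_i^{-1}=\big((u_ie_i'+u_i^{-1}s_ie_i'')\,x\mp x\,(e_i'+s_ie_i'')\big)k_i^{-1},\\
F_i\cdot x&=F_ix\mp K_i^{-1}xK_iF_i=f_ix\mp u_i^{-1}k_i^{-1}xk_if_i,
\end{align*}
with signs depending only on parities. The weight of $x\in M_\beta\ot M_{\beta'}^*$ is $\gamma-\beta+\beta'$, which does not involve $\la$. The relations of $U$ hold for every $\la$, hence also in the limit $\la\to\infty$.
\end{proof}

Braidings, twists and dualities of these modules are finite expressions in the generators and the weights. They are therefore polynomial in the $t_i^{-1}$ too, and their constant terms are the corresponding maps for the $A_\gamma$. Also, a fixed linear map that is $U$-linear for all $\la$ is $U$-linear in the limit. In particular, composition in $\End(M)$ is a morphism
\[\m:A_\gamma\ot A_{\gamma'}\to A_{\gamma+\gamma'}.\]
We write $\m_k$ for the product of $k$ factors.

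Call $\gamma$ the \emph{label} of $A_\gamma$. Labels add under tensor product and change sign under duality. For objects with labels $\gamma,\gamma'$ put
\[\bar c=q^{-(\gamma,\gamma')}c.\]
This satisfies the hexagon identities, and it is natural for morphisms that preserve the total label. Its entries are Laurent polynomials in the variables $q^{(\gamma_k,\alpha_i)}$, where $\gamma_k$ runs over the labels of the tensor factors. For a braid $B$, let $\bar B$ be its evaluation using $\bar c$.

\subsection{A character of the opposite algebra}
Define $\e:\End(M)\to\C$ by $\e(x)=v_0'(xv_0)$. This functional is not $U$-linear. On $A_\gamma$ it is supported in weight $\gamma$.

\begin{lemma}\label{l:key}
On $A_\gamma\ot A_{\gamma'}$ we have $\e\circ\m\circ\bar c=\e\ot\e$.
\end{lemma}

\begin{proof}
Let $\pi=\la-\gamma$ and $\mu=\la+\gamma'$. We compute $\e\circ\m\circ c$ exactly on
\[X_{\la,\pi}\ot X_{\mu,\la}=V_\la\ot V_\pi^*\ot V_\mu\ot V_\la^*.\]
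The braiding consists of four crossings and lands in $V_\mu\ot V_\la^*\ot V_\la\ot V_\pi^*$. Then $\e\circ\m$ applies $\lev$ to the middle pair, $v_0'$ to the first factor, and evaluation at $v_0$ to the last.

The factor $V_\mu$ is the second argument of $c$ at both of its crossings. By \eqref{e:theta} its weight can only decrease, and it must end at the highest weight $\mu$. The factor $V_\pi^*$ is the first argument at both of its crossings. Its weight can only increase, and it must end at the lowest weight $-\pi$. Hence a tensor of weight vectors contributes only if it has the form $v\ot v_0'\ot v_0\ot\varphi$. Moreover, at the three crossings that involve $V_\mu$ or $V_\pi^*$, only the term $1$ of $\Theta$ contributes.

The fourth crossing, followed by $\lev$, is a curl:
\[\lev\circ c_{V_\la,V_\la^*}=\theta_\la^{-1}\,\rev.\]
So we may assume $v\in M_\beta$ and $\varphi\in M_\beta^*$ with the same $\beta$. The three crossings and the curl together give $\pm q^\eta\varphi(v)$, where
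\begin{align*}
\eta&=-(\pi,\mu)+(\la-\beta,\mu)+(\pi,\la-\beta)-(\la,\la-\sigma)-(\sigma,\la-\beta)\\
&=(\gamma,\gamma')+(\beta,\sigma+\gamma-\gamma')-2(\la,\beta).
\end{align*}
The sign comes from parities, and it is $+$ when $\beta=0$. Therefore
\[
\e\,\m\,\bar c\,(v\ot v_0'\ot v_0\ot\varphi)=\pm\, q^{(\beta,\sigma+\gamma-\gamma')}\,\bt^{-\beta}\,\varphi(v).
\]
Let $\la\to\infty$. By \eqref{e:gap} only $\beta=0$ survives, and that term is $\e\ot\e$.
\end{proof}

\begin{lemma}\label{l:half}
Let $\nabla_k$ be the positive half twist on $k$ strands. On $A_{\gamma_1}\ot\dots\ot A_{\gamma_k}$ we have $\e\circ\m_k\circ\bar\nabla_k=\e^{\ot k}$.
\end{lemma}

\begin{proof}
The braid $\nabla_k$ is $\nabla_{k-1}\ot\id$ followed by the crossing of the first $k-1$ strands over the last. By naturality, $\m_k\bar\nabla_k=\m\circ\bar c\circ(\m_{k-1}\bar\nabla_{k-1}\ot\id)$. Apply Lemma \ref{l:key} and induct on $k$.
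\end{proof}

\subsection{Shuffles}

\begin{proposition}\label{p:shuffle}
Let $x\in A_{\gamma_1}\ot\dots\ot A_{\gamma_k}$ and $y\in A_{\gamma_1'}\ot\dots\ot A_{\gamma_l'}$ have weight zero, and suppose $\sum\gamma_i=\sum\gamma_j'=0$. If $B$ is the positive braid of a $(k,l)$-shuffle, then
\[\e\,\m_{k+l}\,\bar B(x\ot y)=\e\,\m_k(x)\cdot\e\,\m_l(y).\]
\end{proposition}

\begin{proof}
Every positive permutation braid divides the half twist. So $\nabla_{k+l}^{-1}B$ is a negative permutation braid, and its permutation reverses the order within each of the two blocks. This permutation is the product of the two reversals followed by a shuffle, and lengths add in this factorization. Hence
\[B=\nabla_{k+l}\circ B'\circ(\nabla_k^{-1}\ot\nabla_l^{-1}),\]
where $B'$ is the negative braid of a $(k,l)$-shuffle. The vectors $x'=\bar\nabla_k^{-1}x$ and $y'=\bar\nabla_l^{-1}y$ again have weight zero. By Lemma \ref{l:half}, the claim becomes
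\[\e^{\ot(k+l)}\,\overline{B'}(x'\ot y')=\e^{\ot k}(x')\cdot\e^{\ot l}(y').\]

Each crossing of $B'$ is a map $\bar c_{W_2,W_1}^{\,-1}$ with $W_1$ in the first block and $W_2$ in the second. So $\Theta^{-1}$ always acts on the first block through $U^-$. Expand every $\Theta^{-1}$ as in \eqref{e:theta}. If a term other than $1$ is chosen at some crossing, the total weight of the first block ends in $-Q_+\setminus0$. But $\e^{\ot k}$ is supported in weight $\sum\gamma_i=0$, so such a choice contributes nothing.

In the remaining term no weight changes. Thus only the even components of weights $\gamma_i$ and $\gamma_j'$ contribute. On these, $\HH^{-1}$ cancels the normalizing factor of $\bar c^{\,-1}$, and $\overline{B'}$ acts as a plain permutation.
\end{proof}

\section{Proof of main theorems}\label{s:proofs}

\subsection{The polynomial of a Seifert surface}
Let $G$ be a presentation of a based Seifert surface $\Si$. A class $a\in H_1(\Si;\z)$ is the same as a labeling of the directed bands by elements of $\z$ that is conserved at each coupon. The free band has label $0$. Color each band of label $\gamma$ by $A_\gamma$.

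For a coupon $D$, the arcs of $D\cap\partial\Si$ form a crossingless tangle $T_D$. Let $\Phi_D$ be the linear map obtained by evaluating $T_D$ with $M$ on every arc and $g_0$ in place of the pivot. At a band directed downwards, we use $g_0$ in the same way to identify $(M\ot M^*)^*$ with $M\ot M^*$.

Since $a$ is conserved at $D$, we can assign weights $\nu_e\in\z$ to the arcs $e$ of $T_D$ so that the label of each adjacent band is its left weight minus its right weight. Color $e$ by $V_{\la+\nu_e}$. By \eqref{e:pivot},
\begin{equation}\label{e:coupon}
F(T_D)=q^{\sum_en_e(\delta,\la+\nu_e)}\,\Phi_D,
\end{equation}
with integers $n_e$ that do not depend on the colors. So $\Phi_D$ is $U$-linear for all $\la$. It is thus a morphism between the limit modules, and we color $D$ by it.

We obtain a morphism $F(G):\C\to A_0$. Let $\bar F(G)$ be the evaluation of a diagram of $G$ with $\bar c$ in place of $c$, and set
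\[\tau_G(a)=\e\big(\bar F(G)(1)\big).\]
Summing over crossings gives $\bar F(G)=q^{-\lk(a,a^+)}F(G)$, where $\lk(a,a^+)$ is the Seifert form combined with the form on $\z$. Hence $\tau_G$ is an isotopy invariant of $G$. It lies in $\Lambda_\Si$ by Lemma \ref{l:limit}.

\begin{lemma}\label{l:inv}
Up to $\doteq$, the polynomial $\tau_G$ depends only on $\Si$ and on the boundary circle containing the base point.
\end{lemma}

\begin{proof}
Moving the base point along its circle is realized by an isotopy of $\Si$. The cocores of the bands of a presentation cut $\Si$ into disks, and any two such arc systems are connected by isotopies and by adding and removing arcs (see \cite{Ha}). So two presentations are related by isotopies and the following moves and their inverses: merging two distinct coupons along a band, changing the top and bottom sides of a coupon, and reversing a band. By subdividing first, we may assume that a reversed band joins distinct coupons.

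Each move takes place in a subdisk of $\Si$, which we isotope to a flat rectangle. Assign weights $\nu_e$ to the arcs of $\partial\Si$ in this subdisk as above, with one of them equal to $0$. Then every $\nu_e$ is an integral combination of labels. With the colors $V_{\la+\nu_e}$ and the coupons $F(T_D)$, the subgraphs before and after the move evaluate the same crossingless tangle. By \eqref{e:coupon}, their evaluations with the coupons $\Phi_D$ differ by a factor $q^{\sum n_e(\delta,\la+\nu_e)}$ with fixed integers $n_e$.

These last evaluations involve no braiding, so they do not depend on $\la$ and coincide with their limits. Taking $\la=0$ shows that they differ by a monomial in $a$.
\end{proof}

\subsection{Seifert surface formula}

\begin{proposition}\label{p:formula}
Let $L=\partial\Si$, with the base point on $L_1$. Put $\la_j=\la+\mu_j$ and $a=\sum_j\mu_j[L_j]$. There are a presentation $G$ and integers $n_j$, independent of the colors, such that
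\[
\kappa(\la_1)\,N_L(\la_1,\dots,\la_s)=\bt^{(1-\chi(\Si))\delta/2}\;q^{\sum_jn_j(\delta,\mu_j)}\;Z,
\]
where $Z$ is a polynomial in the $t_i^{-1}$ with constant term $\tau_G(a)$.
\end{proposition}

\begin{proof}
Decompose $\Si$ into disks and bands, and add a disk at every local extremum of a band. This gives a presentation $G$ with a row of $n_\cup$ cups at the bottom, a framed braid in the middle, and a row of $n_\cap+1$ coupons on top. A cup is a coupon with two outputs and no inputs. One top coupon carries the free end, and the other $n_\cap$ have no outputs. By subdividing, we may assume that every top coupon has an input. Then $1-\chi(\Si)=n_\cup-n_\cap$.

Give $L$ the framing induced by $\Si$. Color a band with edges on $L_j$ and $L_k$ by $X_{\la_j,\la_k}$, and color each coupon $D$ by $F(T_D)$. Then $G$ evaluates to $\langle L\rangle_1\cdot\id_M\in X_{\la_1,\la_1}$, and $\e$ extracts the scalar.

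The tangle of a cup contains exactly one right coevaluation. The tangle of a closed top coupon contains exactly one right evaluation. No other pivots occur in the coupons. So replacing each $F(T_D)$ by $\Phi_D$ pulls out a factor $q^{\sum n_j(\delta,\la_j)}$ with $\sum n_j=n_\cup-n_\cap$. By Lemma \ref{l:limit}, what remains is a polynomial in the $t_i^{-1}$ with constant term $q^{\lk(a,a^+)}\tau_G(a)$.

Finally, for the surface framing each row of $(\ell_{jk})$ sums to zero. Hence
\[\sum_{j,k}\ell_{jk}\,b(\la_j,\la_k)=\sum_{j,k}\ell_{jk}(\mu_j,\mu_k)=\lk(a,a^+),\]
and the normalization in \eqref{e:N} cancels $q^{\lk(a,a^+)}$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Put $\tau_\Si=\tau_G$, for the moment with a distinguished boundary circle. Part (1) of Theorem \ref{T2} is Proposition \ref{p:formula} with all $\mu_j=0$, since monomials take the value $1$ at $a=0$. Part (2) follows from the same proposition, because $\bt^{-\delta/2}\kappa(\la+\mu_1)\to q^{(\delta,\mu_1)}$.

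For part (3), base the three surfaces at a vertex of the polygon and use the presentations of Lemma \ref{l:position}. The class $a_1+a_2$ labels the bands of $G_i$ by $a_i$. The labels of the outputs of $G_i$ sum to zero. The vector $x_i=\bar F(G_i)(1)$ is $U$-invariant, so it has weight zero. Since $\Phi_{D_k}=\m_k$, Proposition \ref{p:shuffle} gives
\[
\tau_\Si(a_1+a_2)\doteq\e\,\m_{2n}\,\bar B(x_1\ot x_2)=\e\,\m_n(x_1)\cdot\e\,\m_n(x_2)\doteq\tau_{\Si_1}(a_1)\cdot\tau_{\Si_2}(a_2).
\]
Setting $a_1=a_2=0$ proves Theorem \ref{T1}.

It remains to see that two boundary circles $C,C'$ of the same component of $\Si$ give the same $\tau_\Si$. Plumb a positive Hopf band along an arc from $C$ to $C'$, and call the result $\Si'$. The plumbing square has vertices on both $C$ and $C'$, and all four vertices lie on one circle of $\partial\Si'$. The Hopf band has $\tau(0)=1$. So the formula just proved shows that the polynomials of $(\Si,C)$ and of $(\Si,C')$ both equal the restriction of $\tau_{\Si'}$ to $H_1(\Si;\z)$, up to $\doteq$. \qed

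\subsection{Cables}
Let $L$ be zero-framed, and fix integers $m_1,\dots,m_s>0$. Let $L^{(k)}$ be obtained by replacing each $L_j$ by its $(m_j,km_j+1)$-cable, and put
\[
p_j=\sum_{l\neq j}\ell_{jl}m_l,\qquad\eta_k=\sum_j(m_j-1)(km_j+1+p_j).
\]
Fix a positive $\xi$ with all $(\xi,\alpha_i)\in\Z$. Set $\la=z\xi$ and $x=q^z$, so that the invariants below are rational functions of $x$.

\begin{lemma}\label{l:cable}
In the $x^{-1}$-adic topology of $\C((x^{-1}))$,
\[\lim_{k\to\infty}x^{-(\xi,\delta)\eta_k}N_{L^{(k)}}(\la,\dots,\la)=N_L(m_1\la,\dots,m_s\la).\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Powers of the twist converge.}
Let $W=V_\la^{\ot m}$ and $T=\theta_{m\la}^{-1}\theta_W$. This is a matrix over $\C[x^{\pm1}]$. For large $|x|$, the module $W$ has $V_{m\la}$ as a composition factor exactly once. The other factors have highest weights $m\la-\beta$ with $(\xi,\beta)>0$, by \eqref{e:gap}. By \eqref{e:twist}, $T$ acts on such a factor by $q^{(\beta,\beta+\sigma)}x^{-2m(\xi,\beta)}$.

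Hence $(T-1)f(T)=0$, for a polynomial $f$ whose roots are monomials of negative degree in $x$. The operator $\Pi=f(T)/f(1)$ is the projection onto the summand $V_{m\la}$ generated by $v_0^{\ot m}$. The Jordan form of $T$ over $\C(x)$ shows that $T^k\to\Pi$.

\textbf{Step 2: The partial trace of $\Pi$.}
Closing $m-1$ strands of $\Pi$ gives a scalar $\varrho$. Take a Hopf link colored by $V_\la$, replace its first component by $m$ parallel strands, and insert $\Pi$. Since $\Pi$ is a linear combination of framed braids, we may cut either component and get the same result. By \eqref{e:hopf} this says $\varrho\,\kappa(m\la)=\kappa(\la)$.

\textbf{Step 3: Normalization.}
The link $L^{(k)}$ arises from $m_j$ parallel copies of each $L_j$ by inserting $C_j\theta_W^k$, where $W=V_\la^{\ot m_j}$ and $C_j$ is the positive braid in which one strand crosses the other $m_j-1$. The total writhe is
\[w=\sum_j(m_jp_j+m_j-1+km_j^2).\]
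Evaluating on $v_0^{\ot m_j}$ gives $C_j\Pi=q^{(m_j-1)(\la,\la)}\Pi$. By multilinearity and Steps 1 and 2, the quantity
\[
\prod_j\Big(\theta_{m_j\la}^{-k}\;q^{-(m_j-1)(\la,\la)}\;q^{-m_jp_j(\la,\la)+p_j(\delta,\la)}\Big)\cdot\frac{\langle L^{(k)}\rangle_1}{\kappa(\la)}
\]
converges to $N_L(m_1\la,\dots,m_s\la)$. Here the last factor inside the product is the normalization \eqref{e:N} for $L$. Now substitute $\langle L^{(k)}\rangle_1/\kappa(\la)=\theta_\la^{w}N_{L^{(k)}}$. The powers of $q^{(\la,\la)}$ cancel. The exponent of $q^{(\delta,\la)}=x^{(\xi,\delta)}$ is $\sum_j(km_j+p_j)-w=-\eta_k$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Both sides of the inequality are continuous and positively homogeneous in $\xi$ and in $\phi$, and the cone over a fibred face has nonempty interior. We may therefore assume that the $(\xi,\alpha_i)$ are integers and the $\phi_j$ are nonzero integers. We may also assume that $\sum_j\phi_j(\xi,\beta_j)$ takes distinct values on distinct monomials of $N_L$. For the second assertion we add $\prod_jq^{e_j(\la_j,\delta)}$ to this list of monomials.

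Reversing $L_j$ changes the signs of $\beta_j$, $\phi_j$ and $e_j$, and multiplies the coefficients by elements of $\pm q^\Z$. So we may assume $m_j:=\phi_j>0$. No cancellation occurs in $N_L(m_1\la,\dots,m_s\la)$, so its degree in $x$ is $\deg_{\xi,\phi}N_L$.

Choose a norm-minimizing surface $R$ dual to $\phi$ that meets each boundary torus in coherently oriented essential curves. Closed surfaces in a link exterior are trivial in relative homology, so we discard any closed components. Then $-\chi(R)\leq\|\phi\|_T$.

The exterior of $L^{(k)}$ is the union of the exterior of $L$ and $s$ cable spaces. The $j$-th cable space is Seifert fibred over an annulus with one cone point of order $m_j$. Consider the class taking the value $1$ on every meridian of $L^{(k)}$. It restricts to $\phi$ on the exterior of $L$. Its value on a regular fibre of the $j$-th cable space is $m_j(km_j+1+p_j)$, which is positive for large $k$. On that cable space it is then represented by a fibration (see \cite{EN}) with horizontal fibre $R_j$, and
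\[-\chi(R_j)=m_j(km_j+1+p_j)(1-1/m_j).\]
The surface $R_j$ meets the boundary torus of the cable in one longitude, and it matches $\partial R$ on the other torus. So $\Si_k=R\cup\bigcup_jR_j$ is a Seifert surface of $L^{(k)}$, possibly disconnected, with $-\chi(\Si_k)=\eta_k-\chi(R)$.

By Proposition \ref{p:formula}, $x^{-(\xi,\delta)\eta_k}N_{L^{(k)}}(\la,\dots,\la)$ has degree at most $-(\xi,\delta)\chi(R)$. Its coefficient in that degree is $\tp(\Si_k)$. By Lemma \ref{l:cable}, the same two statements hold for $N_L(m_1\la,\dots,m_s\la)$ once $k$ is large. This proves the inequality.

If $\phi$ lies in the open cone over a fibred face, take $R$ to be a fibre, so that $-\chi(R)=\|\phi\|_T=\sum_je_jm_j$ \cite{Th}. The fibrations of the pieces glue along the tori, and $\Si_k$ is a fibre surface. By Corollary \ref{C1}, the coefficient of $x^{(\xi,\delta)\sum e_jm_j}$ lies in $\pm q^\Z$. By the choice of $(\xi,\phi)$, this is the coefficient of $\prod_jq^{e_j(\la_j,\delta)}$ in $N_L$. \qed

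\subsection{Examples}\label{s:ex}
Let $\g=\fsl_2$ and $q=e^{\pi i/p}$, so that $\delta=(p-1)\alpha$. For generic $\gamma=\mu-\nu$ we have $X_{\mu,\nu}\cong\bigoplus_{j=0}^{p-1}V_{\gamma+j\alpha}$. Since $\langle L\rangle_1/\kappa(\la_1)$ is a modified trace, the two boundary circles of an annulus may be replaced by its core, colored by this direct sum.

\emph{A disconnected surface.} Let $\Si$ be the union of two untwisted annuli whose cores form a positive Hopf link, and let $L=\partial\Si$. Apply \eqref{e:hopf} and let all four colors tend to $\la$. For odd $p$ this gives
\[
N_L(\la,\dots,\la)=\sum_{j,k=0}^{p-1}q^{2b(j\alpha,k\alpha)}=\sum_{j,k=0}^{p-1}q^{2(2jk+j+k)}=p\,q^{p-1},
\]
since the sum over $k$ vanishes unless $2j+1=p$. So $\PP_L=p\,q^{p-1}\kappa(\la)$ and $\tp(\Si)=p\,q^{p-1}\neq0$. Every connected Seifert surface of $L$ has $1-\chi\geq3$, so the coefficient considered in \cite{LV} is zero for this link.

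\emph{Twisted annuli.} Let $\Si_f$ be an unknotted annulus whose core has framing $f\neq0$. Label the core by $\gamma$ and put $u=q^{(\gamma,\alpha)}$. Theorem \ref{T2}(2) gives
\[
\tau_{\Si_f}\doteq q^{-f(\gamma,\gamma)}\sum_{j=0}^{p-1}\frac{\theta_{\gamma+j\alpha}^f}{\kappa(\gamma+j\alpha)}
=\sum_{j=0}^{p-1}\big(q^{2j(j+1)}u^{2j+1-p}\big)^f\;\frac{q^{2j}u-q^{-2j-2}u^{-1}}{u^p-u^{-p}}.
\]
This Laurent polynomial has breadth $2(p-1)(|f|-1)$ in $u$. By Theorem \ref{T2}(3), for any iterated Murasugi sum $\Si$ of annuli $\Si_{f_1},\dots,\Si_{f_N}$, the Newton polytope of $\tau_\Si$ is a box with sides $2(p-1)(|f_i|-1)$. This holds even when $\partial\Si$ is a knot, in which case the top face of the link invariant records only the number $\tau_\Si(0)$.

\end{document}
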